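\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Th}{\mathcal{T}_H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Piecewise constant effective tensors for elliptic problems without scale separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every bounded, measurable, symmetric and uniformly elliptic diffusion tensor can be replaced, on any mesh of size $H$, by a cellwise constant tensor, at the price of an $L^2$-error of at most $cH^\theta\|f\|_{L^2}$ for all right-hand sides $f$. The effective tensor does not depend on $f$, and its ellipticity bounds can be taken arbitrarily close to the original ones. No periodicity, regularity or scale separation is assumed, and the estimate contains no resonance term. In two dimensions we obtain $\theta=1$, and we show that this rate is optimal. In three dimensions we obtain an exponent $\theta>0$ that depends only on the domain and on the ellipticity bounds.
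\end{abstract}

\section{Introduction}

The coarse-scale simulation of diffusion in heterogeneous media has followed two routes. Multiscale methods keep the medium and adapt the discrete space to it. Examples are the multiscale Finite Element Method~\cite{HW}, the Localized Orthogonal Decomposition (LOD)~\cite{MP}, and the multiscale Hybrid High-Order (msHHO) method~\cite{CEL}. Upscaling methods keep a standard discretization and replace the medium by an effective one, described by one tensor per coarse cell. This is common practice for porous media~\cite{Du}, and it underlies the Heterogeneous Multiscale Method~\cite{EE}. Its appeal is that the outcome is again a diffusion equation, which existing codes can solve for many right-hand sides.

In this work, we ask whether an accurate effective medium always exists. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope, and consider the model problem
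\begin{equation}\label{eq:model}
-\dv(\A\nabla u)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $f\in L^2(\Omega)$, and $\A$ is a measurable field of symmetric matrices with eigenvalues in $[\alpha,\beta]$, $\alpha>0$. We write $u=G_\A f$. Given a mesh of size $H$, we look for a cellwise constant field $\A_H$ such that $G_\A-G_{\A_H}$ is small as an operator on $L^2(\Omega)$. This way of defining an effective coefficient was studied for constant matrices by Le Bris, Legoll and Lemaire~\cite{LLL}.

If $\A$ is $\eps$-periodic with $\eps\ll H$, the homogenized matrix answers the question. It is also the pivot of the analysis of many multiscale methods. For instance, Cicuttin, Ern and Lemaire~\cite{CEL} use it to bound the energy error of the msHHO method on polytopal meshes by $\eps^{1/2}+H^{k+1}+(\eps/H)^{1/2}$. They single out two remaining issues: the resonance at $\eps\approx H$, and coefficients without scale separation. Classical upscaling formulas face the same two issues~\cite{WEH}.

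For general coefficients, much is known about adapted discrete spaces; see~\cite{BL,GGS,MP}, the survey~\cite{AHP}, and the recent work~\cite{HMP}. Ye~\cite{Ye} showed that spaces with bounded local dimension, built from a bounded number of layers of cells, cannot converge uniformly in $\A$ in the energy norm. Less is known about effective tensors. The compactness of G-convergence shows that the best possible error tends to zero with $H$, but gives no rate. Harmonic coordinates lead to coarse models in deformed variables~\cite{OZ}, under a Cordes-type condition if $d=3$, and to effective edge conductivities in the plane~\cite{DDO}. The closest result to ours is that of Gallistl and Peterseim~\cite{GP}. They rewrite the LOD as an effective \emph{integral} operator, and compress it into a cellwise constant tensor. This tensor is proved to be accurate when a homogenization criterion, to be checked a posteriori, is satisfied. To our knowledge, no algebraic rate valid for all coefficients was available for a cellwise constant tensor.

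We fix $0<\alpha'<\alpha$ and $\beta'>\beta$. We prove that, for every $\A$ and every mesh, there is a cellwise constant symmetric field $\A_H$, with eigenvalues in $[\alpha',\beta']$, such that
\begin{equation}\label{eq:main}
\|G_\A f-G_{\A_H}f\|_{L^2(\Omega)}\le c\,H^\theta\|f\|_{L^2(\Omega)}\qquad\forall f\in L^2(\Omega),
\end{equation}
with $c$ and $\theta>0$ independent of $\A$ and of the mesh. For $d=2$ we obtain $\theta=1$ (Theorem~\ref{th:2d}). This is the rate of periodic homogenization with period $H$, and it cannot be improved (Proposition~\ref{pr:lower}). For $d=3$ we obtain some $\theta>0$ (Theorem~\ref{th:3d}). Nonlocal effective models are thus not needed to reach algebraic accuracy. In particular, piecewise affine finite elements converge in $L^2$ at a uniform algebraic rate once the coefficient is suitably modified (Corollary~\ref{co:fem}).

The two proofs are different. In the plane, we replace $\A$ on one group of cells at a time, in such a way that the replacement is exactly invisible to a finite-dimensional space of incident fields. The equations expressing invisibility degenerate at a constant coefficient. We remove this degeneracy by inserting a weak inclusion together with a coating that hides it. Such coated inclusions were introduced for cloaking by Ammari, Kang, Lee and Lim~\cite{AKLL}, and linearizing at one of them is in the spirit of Coron's return method~\cite{Co}. In three dimensions, we correct a first approximation by a Newton-type iteration over increasing length scales.

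These are existence results. The constants come from compactness arguments, $\A_H$ depends nonlocally on $\A$, and we do not provide an efficient algorithm to compute it. We do not know whether $\theta=1$ holds for $d=3$.

Sections~\ref{se:cont} and~\ref{se:disc} describe the continuous and discrete settings. Section~\ref{se:app} studies the space of incident fields in the plane. Section~\ref{se:eff} constructs the effective tensor and proves~\eqref{eq:main}. Section~\ref{se:opt} contains the lower bound and the application to finite elements. Two compactness lemmas used for $d=3$ are proved in Appendix~\ref{ap}.

\section{Continuous setting}\label{se:cont}

Let $\mathcal S_a^b$ be the set of symmetric $d\times d$ matrices with eigenvalues in $[a,b]$, $a>0$, and let $\M_a^b(D):=L^\infty(D;\mathcal S_a^b)$. Without loss of generality, $\alpha/2\le\alpha'$ and $\beta'\le2\beta$. We write $\|\cdot\|_D$ for the $L^2(D)$-norm. Functions in $H^1_0(D)$ are extended by zero. A function $v$ is \emph{$\A$-harmonic} if $\dv(\A\nabla v)=0$.

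We use the following classical properties of G-convergence~\cite{Al,JKO}.
\begin{itemize}
\item[(G1)] For $D$ bounded, G-convergence makes $\M_a^b(D)$ a compact metrizable space. It is implied by convergence in $L^2(D)$ and is inherited by open subsets. On $\R^d$, it is understood on every ball.
\item[(G2)] Let $\A_n$ G-converge to $\A$ on $D$. Then the solutions of a Dirichlet problem with fixed data converge weakly in $H^1(D)$. Moreover, if $v_n\rightharpoonup v$ and $z_n\rightharpoonup z$ in $H^1(D)$, and $\dv(\A_n\nabla v_n)$ is bounded in $L^2(D)$, then $\A_n\nabla v_n\rightharpoonup\A\nabla v$ in $L^2(D)^d$, and $\A_n\nabla v_n\cdot\nabla z_n\to\A\nabla v\cdot\nabla z$ in distributions.
\end{itemize}
Taking $z_n=v_n$, the energy of $v_n$ converges on every set $E\Subset D$ with negligible boundary. If in addition $\A_n\to\A$ in $L^2_{\rm loc}(D)$, then $\nabla v_n\to\nabla v$ in $L^2_{\rm loc}(D)$.

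By Meyers' theorem~\cite{Me,GM}, there is $p>2$ such that $\|\nabla G_\A f\|_{L^p(\Omega)}\le c\|f\|_\Omega$ for all $\A\in\M_{\alpha/2}^{2\beta}(\Omega)$. With $\nu:=\frac12-\frac1p$, this gives
\begin{equation}\label{eq:meyers}
\|\nabla G_\A f\|_E\le c\,|E|^{\nu}\|f\|_\Omega\qquad\text{for all measurable }E\subset\Omega .
\end{equation}

We next describe the effect of a local change of coefficient. Let $D$ be a bounded open set or $\R^2$. In the latter case, $H^1_0(D)$ stands for the functions with square integrable gradient, modulo constants; $C^\infty_c(\R^2)$ is dense in this space. Let $\A$ and $\tilde\A$ be uniformly elliptic fields on $D$ that coincide outside a bounded open set $K\subset D$. For $w\in H^1(K)$, set
\begin{equation}\label{eq:t}
\ft(w,w):=\min_{z\in H^1_0(D)}\Big\{\int_D\A\nabla z\cdot\nabla z+\int_K(\tilde\A-\A)\nabla(w+z)\cdot\nabla(w+z)\Big\}.
\end{equation}
The minimizer $\fs(w)$ is the \emph{scattered field}, and the symmetric bilinear form $\ft$ is the \emph{scattering form} of the change $\A\to\tilde\A$. They satisfy, for all $z\in H^1_0(D)$,
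\begin{equation}\label{eq:s}
\int_D\tilde\A\nabla\fs(w)\cdot\nabla z=-\int_K(\tilde\A-\A)\nabla w\cdot\nabla z,\qquad
\ft(w,w')=\int_K(\tilde\A-\A)\nabla(w+\fs(w))\cdot\nabla w'.
\end{equation}
In particular, $w+\fs(w)$ is $\tilde\A$-harmonic on every open subset of $D$ where $w$ is $\A$-harmonic, and
\begin{equation}\label{eq:tbound}
\|\nabla\fs(w)\|_D\le c\|\nabla w\|_K,\qquad|\ft(w,w')|\le c\|\nabla w\|_K\|\nabla w'\|_K .
\end{equation}
For $D=\Omega$ and $f,g\in L^2(\Omega)$, \eqref{eq:s} also gives
\begin{equation}\label{eq:green}
G_{\tilde\A}f=G_\A f+\fs(G_\A f),\qquad\int_\Omega\fs(w)\,g=-\ft(w,G_\A g).
\end{equation}
Finally, consider two successive changes $\A_0\to\A_1\to\A_2$. Shifting $z$ by $\fs_{01}(w)$ in~\eqref{eq:t} yields, with obvious notation,
\begin{equation}\label{eq:comp}
\ft_{02}(w,w')=\ft_{01}(w,w')+\ft_{12}\big(w+\fs_{01}(w),\,w'+\fs_{01}(w')\big).
\end{equation}

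\section{Discrete setting}\label{se:disc}

A \emph{mesh} $\Th$ is a finite family of disjoint nonempty open subsets of $\Omega$, called cells, that have negligible boundary and diameter at most $H$, and whose closures cover $\overline\Omega$. This includes all polytopal meshes, and no shape regularity is required. We denote by $\Pi$ the $L^2$-orthogonal projector onto cellwise constant fields. It preserves the constraint of taking values in $\mathcal S_a^b$. Since~\eqref{eq:main} is trivial for $H$ bounded away from zero, we assume that $H$ is small.

For $d=2$, we group the cells as follows. Let $N\ge4$, to be fixed by Lemma~\ref{le:surgery}, and consider the grid of squares of side $h:=NH$. Let $x_1,\dots,x_M$ be the centers of the squares contained in $\Omega$; note that $M\le ch^{-2}$. Attach each cell to a square that it meets, and each such square to a nearest square contained in $\Omega$. The \emph{macro-cell} $K_n$ is the interior of the union of the closed cells attached in this way to $x_n$. Since $\Omega$ is a Lipschitz polygon, there is $c_0$, depending only on $\Omega$, such that for small $h$
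\begin{equation}\label{eq:macro}
\begin{gathered}
B(x_n,h/4)\subset K_n\subset B(x_n,c_0h),\\
\partial K_n\text{ lies within distance $h/N$ of a union of at most $c_0$ lines.}
\end{gathered}
\end{equation}
These lines are grid lines or support sides of $\Omega$. We also set
\begin{equation}\label{eq:weight}
\omega_n(x):=(1+|x-x_n|/h)^{-3},\qquad m_n(f):=\|\omega_nf\|_\Omega,\qquad\text{so that}\quad\sum_nm_n(f)^2\le c\|f\|_\Omega^2 .
\end{equation}
Throughout, $c$ is a positive constant that may change from line to line. It may depend on $\Omega$ and on the ellipticity bounds, but not on the coefficient itself, the mesh, or the right-hand side.

\section{Fine-scale approximation space}\label{se:app}

In this section $d=2$, and we identify $\R^2$ with $\mathbb C$. Local approximation of $\A$-harmonic functions is a standard tool for multiscale methods~\cite{BL,GGS}. We need a space whose elements also satisfy a doubling inequality. We obtain it from the classical link between planar elliptic equations and quasiregular maps.

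\subsection{Generalized harmonic polynomials}

Let $\A\in\M_a^b(\R^2)$, and let $v$ be $\A$-harmonic on a disk or on the plane. Its stream function $\tilde v$, defined by $\nabla\tilde v=(\A\nabla v)^\perp$, is $(\A/\det\A)$-harmonic. The map $F_v:=v+i\tilde v$ is $\kappa$-quasiregular, with $\kappa$ depending only on $a$ and $b$. Caccioppoli's inequality and local boundedness give
\begin{equation}\label{eq:int}
\|\nabla v\|_{B(x,r/2)}\le c\sup_{B(x,r)}|F_v-F_v(x)|,\qquad\sup_{B(x,r/2)}|F_v-F_v(x)|\le c\|\nabla v\|_{B(x,r)} .
\end{equation}
We recall two facts from~\cite{AIM}.
\begin{itemize}
\item[(Q1)] A nonconstant $\kappa$-quasiregular map on the plane (resp.\ the unit disk) equals $P\circ\Phi$, where $P$ is holomorphic and $\Phi$ is a $\kappa$-quasiconformal self-homeomorphism of the plane (resp.\ the unit disk) fixing $0$. In particular, the argument principle applies to it.
\item[(Q2)] On the unit disk, $|\Phi(z)|\le c|z|^{1/\kappa}$. On the plane, $\max_{|z|\le\lambda r}|\Phi|\le q(\lambda)\min_{|z|=r}|\Phi|$ for all $\lambda,r>0$, where $q$ depends only on $\kappa$, and $q(\lambda)\to0$ as $\lambda\to0$.
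\end{itemize}

Assume that $\A=\I$ outside a bounded set, and let $\fs$ be the scattered field of the change $\I\to\A$ on $\R^2$. For $k\ge1$, let $W^k(\A)$ be the space of the functions $p+\fs(p)$, where $p$ is a harmonic polynomial of degree at most $k$. Its elements are $\A$-harmonic on $\R^2$, and it has dimension $2k$ modulo constants.

\begin{lemma}[Doubling and approximation]\label{le:poly}
There is $c$, depending only on $a$, $b$, $k$, such that the following holds for all $x\in\R^2$ and $0<r\le R$:
\begin{align}
\|\A^{1/2}\nabla w\|_{B(x,2r)}&\le c\,\|\A^{1/2}\nabla w\|_{B(x,r)}\qquad\forall w\in W^k(\A),\label{eq:doub}\\
\inf_{w\in W^k(\A)}\|\nabla(v-w)\|_{B(x,r)}&\le c\,(r/R)^{(k+1)/\kappa}\|\nabla v\|_{B(x,R)}\label{eq:harm}
\end{align}
for every $v$ that is $\A$-harmonic in $B(x,R)$.
\end{lemma}

\begin{proof}
Take $x=0$ and write $B_r:=B(0,r)$. Let $w=p+\fs(p)$ with $p$ nonconstant. Near infinity, $F_w$ is holomorphic and $F_w'-2\partial_zp$ is square integrable. Hence $F_w$ has a pole of order $\deg p$ at infinity, and the function $P$ in (Q1) is a polynomial of degree at most $k$. By (Q2) and the equivalence of norms on polynomials, $\sup_{B_{4r}}|F_w-F_w(0)|\le c\sup_{B_{r/2}}|F_w-F_w(0)|$. Together with~\eqref{eq:int}, this proves~\eqref{eq:doub}.

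To prove~\eqref{eq:harm}, we may assume that $r/R$ is smaller than a fixed constant. Normalize $F_v(0)=0$ and $\|\nabla v\|_{B_R}=1$, so that $|F_v|\le c$ on $B_{R/2}$. The maps $F_w$, including the complex constants, form a real vector space of dimension $2k+2$, whose nonzero elements have at most $k$ zeros. Hence one of them, $F=F_w$, coincides with $F_v$ at $k+1$ prescribed distinct points of $B_r$.

We claim that $|F|\le c$ on $B_{R/2}$. This is clear if $F$ is constant. Otherwise, write $F=P\circ\Phi$ and let $\varrho:=\min_{|z|=R/2}|\Phi|$. By (Q2), $\Phi(B_r)\subset B_{\varrho/2}$ and $B_\varrho\subset\Phi(B_{R/2})\subset B_{c\varrho}$. Some circle $\partial B_{\varrho'}$ with $\varrho/2<\varrho'\le\varrho$ stays at distance at least $\varrho/(4k+4)$ from the zeros of $P$. Comparing the linear factors of $P$ one by one, we get $\sup_{B_{c\varrho}}|P|\le c\min_{\partial B_{\varrho'}}|P|$. If this minimum exceeded $\sup_{B_{R/2}}|F_v|$, then $F-F_v$ and $F$ would have the same winding number along $\Phi^{-1}(\partial B_{\varrho'})$. So $F-F_v$ would have at most $k$ zeros in $B_r$, which is false. This proves the claim.

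The map $z\mapsto(F_v-F)(Rz/2)$ is therefore bounded by $c$ on the unit disk. It is $\kappa$-quasiregular, being associated with $v-w$. Unless it vanishes identically, write it as $P_1\circ\Phi_1$ by (Q1). By (Q2), $P_1$ has $k+1$ zeros of modulus at most $c(r/R)^{1/\kappa}$. Dividing by the corresponding Blaschke product gives $|F_v-F|\le c(r/R)^{(k+1)/\kappa}$ on $B_{2r}$. We conclude with~\eqref{eq:int}.
\end{proof}

\subsection{Approximation properties}

We treat the boundary by reflection. Moving along a smooth vector field transversal to $\partial\Omega$, one obtains a bi-Lipschitz involution $\sigma$ of a neighborhood $U$ of $\partial\Omega$ that fixes $\partial\Omega$ and exchanges its two sides. For $\A\in\M_{\alpha'}^{\beta'}(\Omega)$ and $u=G_\A f$, extend $\A$, $u$ and $f$ to $U\setminus\Omega$ by
\[
\hat\A:=|\det D\sigma|\,D\sigma^{-1}(\A\circ\sigma)D\sigma^{-T},\qquad\hat u:=-u\circ\sigma,\qquad\hat f:=-|\det D\sigma|\,f\circ\sigma,
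\]
and set $\hat\A:=\I$ outside $\Omega\cup U$. Testing~\eqref{eq:model} with $z-z\circ\sigma$, $z\in C_c^\infty(U)$, shows that $-\dv(\hat\A\nabla\hat u)=\hat f$ in $\Omega\cup U$. Moreover $\hat\A\in\M_a^b(\R^2)$, with $a,b$ depending only on $\Omega,\alpha,\beta$. We fix $k$ such that $k+1\ge5\kappa$, and set $W(\A):=W^k(\hat\A)$.

\begin{lemma}[Approximation in $W(\A)$]\label{le:app}
For all $\A\in\M_{\alpha'}^{\beta'}(\Omega)$, all $f\in L^2(\Omega)$ and all $n$,
\[
\inf_{w\in W(\A)}\|\nabla(G_\A f-w)\|_{K_n}\le c\,h\,m_n(f).
\]
\end{lemma}

\begin{proof}
Let $B^j:=B(x_n,2^jc_0h)$. Choose $J$ such that $B^J\subset\Omega\cup U$ and $2^{-J}\le ch$. For $0\le j\le J$, let $z_j\in H^1_0(B^j)$ solve $-\dv(\hat\A\nabla z_j)=\hat f$ in $B^j$. Then
\[
\|\nabla z_j\|_{B^j}\le c\,2^jh\|\hat f\|_{B^j}\le c\,2^{4j}h\,m_n(f).
\]
On $B^0\supset K_n$, write $\hat u=z_0+\sum_{j<J}(z_{j+1}-z_j)+(\hat u-z_J)$. The function $z_{j+1}-z_j$ is $\hat\A$-harmonic in $B^j$. By~\eqref{eq:harm}, it is approximated on $B^0$ with error at most $c\,2^{-j}h\,m_n(f)$. Similarly, $\hat u-z_J$ is approximated with error at most $ch^5\|f\|_\Omega\le ch^2m_n(f)$. We approximate $z_0$ by zero and sum the errors.
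\end{proof}

\section{The effective tensor}\label{se:eff}

\subsection{The two-dimensional case}

We first show that, in a homogeneous medium, weak scalar perturbations realize every small scattering form on a given space of harmonic polynomials. Linearizing at the homogeneous medium does not suffice, because the products of gradients of harmonic polynomials are linearly dependent.

\begin{lemma}[Prescribed scattering]\label{le:gadget}
Let $\A_0$ be a constant symmetric positive-definite matrix, let $p_1,\dots,p_m$ be $\A_0$-harmonic polynomials with linearly independent gradients, and let $0<\eps<1$. There are $\delta>0$ and a continuous map $y\mapsto\phi_y$, from the symmetric $m\times m$ matrices with $|y|\le\delta$ into a finite-dimensional subspace of $C_c^\infty(B(0,1))$, with the following properties: $\|\phi_y\|_{L^\infty}\le\eps$, and the scattering form of $\A_0\to(1+\phi_y)\A_0$ on $\R^2$ satisfies $\ft(p_i,p_j)=y_{ij}$.
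\end{lemma}

\begin{proof}
After a linear change of variables, $\A_0=\I$. It suffices to treat a basis, modulo constants, of all harmonic polynomials of degree at most some $n$. We extend forms complex-bilinearly and use the basis $z^j,\bar z^j$, $1\le j\le n$. Let $T(\phi)$ be the restriction to this space of the scattering form of $\I\to(1+\phi)\I$, and let $p_\phi:=p+\fs(p)$. By~\eqref{eq:s} and~\eqref{eq:comp}, $T$ is of class $C^1$ for the $L^\infty$-norm, with
\begin{equation}\label{eq:der}
(T'(\phi)\psi)(p,p')=\int\psi\,\nabla p_\phi\cdot\nabla p'_\phi .
\end{equation}
By the inverse function theorem, it suffices to find an arbitrarily small $\phi_*\in C_c^\infty(B(0,1))$ such that $T(\phi_*)=0$ and $T'(\phi_*)$ maps $C_c^\infty(B(0,1))$ onto the symmetric forms.

If $\phi$ is radial, rotation invariance shows that all entries of $T(\phi)$ vanish, except the real numbers $\tau_j(\phi):=T(\phi)(z^j,\bar z^j)$. We have $\tau_j'(0)\psi=2j^2\int\psi|z|^{2j-2}$. We can therefore choose smooth radial functions $\psi_1,\dots,\psi_n$, supported in $\{\frac23<|z|<1\}$, such that the matrix $(\tau_j'(0)\psi_l)$ is invertible. Let $\psi_0\ge0$ be smooth, radial, nonzero, and supported in $\{|z|<\frac13\}$. For small $\lambda>0$, the implicit function theorem gives $\lambda_l=O(\lambda)$ such that $\phi_*:=\lambda\psi_0+\sum_{l\ge1}\lambda_l\psi_l$ satisfies $T(\phi_*)=0$.

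Up to a constant, $U_j:=(z^j)_{\phi_*}$ has the angular dependence of $z^j$. Thus, on the annulus $\{\frac13<|z|<\frac23\}$,
\[
U_j=a_jz^j+b_j\bar z^{-j},\qquad a_j=1+O(\lambda)\ne0 .
\]
Moreover $b_j\neq0$. Otherwise $U_j$ and $a_jz^j$ would have the same Cauchy data on $\{|z|=\frac12\}$, so that $\int(1+\lambda\psi_0)|\nabla U_j|^2=\int|\nabla(a_jz^j)|^2$ on $B(0,\frac12)$. Dirichlet's principle would then give $U_j=a_jz^j$ and $\int\psi_0|\nabla z^j|^2=0$, which is absurd. On the annulus, we compute
\begin{align*}
\nabla U_j\cdot\nabla\overline{U_l}&=2jl\,\big(a_j\bar a_l\,z^{j-1}\bar z^{\,l-1}+b_j\bar b_l\,z^{-l-1}\bar z^{-j-1}\big),\\
\nabla U_j\cdot\nabla U_l&=-2jl\,\big(a_jb_l\,z^{j-1}\bar z^{-l-1}+a_lb_j\,z^{l-1}\bar z^{-j-1}\big).
\end{align*}
Consider the first products for all $j,l$, and the second products and their conjugates for $j\le l$. All these functions are nonzero, and no two of them share a monomial. They are therefore linearly independent. By~\eqref{eq:der}, no nonzero linear functional annihilates the range of $T'(\phi_*)$.
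\end{proof}

The next lemma is the main step. We state it in the variable $(x-x_n)/h$.

\begin{lemma}[Invisible replacement]\label{le:surgery}
There is $N\ge4$, depending only on $a,b,k,c_0,\alpha,\beta,\alpha',\beta'$, with the following property. Let $K$ be a macro-cell made of cells of diameter at most $1/N$, and satisfying~\eqref{eq:macro} with center $0$ and $h=1$. Let $D\supset K$ be bounded and open. Let $\A\in\M_a^b(\R^2)$ equal $\I$ outside a bounded set and take values in $\mathcal S_\alpha^\beta$ on $K$. Then there is a field $\tilde\A$, equal to $\A$ outside $K$ and cellwise constant with values in $\mathcal S_{\alpha'}^{\beta'}$ on $K$, such that the scattering form of $\A\to\tilde\A$ on $D$ vanishes on $W^k(\A)\times W^k(\A)$.
\end{lemma}

\begin{proof}
Suppose that for every $N$ there is a counterexample $(K_N,D_N,\A_N)$. We extract subsequences without relabeling them, and we consider functions modulo constants.

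\emph{Step 1: limits.} We may assume that $\A_N$ G-converges to some $\A$, and that the lines in~\eqref{eq:macro} converge to lines with union $Z$. A compact connected set disjoint from $Z$ does not meet $\partial K_N$ for large $N$. We may thus assume that each component of $\R^2\setminus Z$ has either all its compact subsets eventually inside $K_N$, or all of them eventually outside $K_N$. Let $K$ be the union of the components of the first kind. It is nonempty, and $\A\in\mathcal S_\alpha^\beta$ on $K$ by (G1).

Let $(w_{N,i})_{1\le i\le2k}$ be a basis of $W^k(\A_N)$ that is orthonormal for the energy on $B(0,1)$. By~\eqref{eq:doub} and (G2), it converges weakly in $H^1_{\rm loc}(\R^2)$ to $\A$-harmonic functions $w_i$, and the energies converge on all disks. Hence the $w_i$ span a space $W$ of dimension $2k$ on which~\eqref{eq:doub} holds.

\emph{Step 2: a nearly invisible replacement.} Let $\A^*:=\A$ on $K$ and $\A^*:=\alpha\I$ elsewhere. Let $\A^1_N:=\Pi\A^*$ on $K_N$ and $\A^1_N:=\A_N$ elsewhere. Then $\A^1_N\to\A$ in $L^2_{\rm loc}(K)$. Let $\fs_N,\ft_N$ refer to the change $\A_N\to\A^1_N$ on $D_N$, and let $v_{N,i}:=w_{N,i}+\fs_N(w_{N,i})$. We claim that
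\begin{equation}\label{eq:step2}
\nabla v_{N,i}\to\nabla w_i\quad\text{in }L^2_{\rm loc}(K),\qquad\ft_N(w_{N,i},w_{N,j})\to0 .
\end{equation}
By~\eqref{eq:tbound}, we may assume that $s_N:=\fs_N(w_{N,i})$ converges weakly in $H^1_{\rm loc}$ to some $s$. By~\eqref{eq:s}, the function
\[
\rho_N:=(\A^1_N\nabla v_{N,i}-\A_N\nabla w_{N,i})\cdot\nabla s_N
\]
has zero integral. By Young's inequality, $\rho_N\ge-c\,1_{K_N}|\nabla w_{N,i}|^2$. Let $\varphi\in C_c^\infty(K)$ with $0\le\varphi\le1$. By (G2), $\int\varphi\rho_N\to\int\varphi\,\A\nabla s\cdot\nabla s$. Since the energy densities converge and $Z$ is negligible, we also have, for every $j$,
\begin{equation}\label{eq:layer}
\limsup_N\int_{K_N}(1-\varphi)|\nabla w_{N,j}|^2\le c\int_K(1-\varphi)|\nabla w_j|^2 .
\end{equation}
Thus $\int\varphi\,\A\nabla s\cdot\nabla s\le c\int_K(1-\varphi)|\nabla w_i|^2$. Letting $\varphi\uparrow1_K$ gives $\nabla s=0$ on $K$. As $v_{N,i}$ is $\A^1_N$-harmonic and $\A^1_N$ converges strongly, the first part of~\eqref{eq:step2} follows. Next,
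\[
\ft_N(w_{N,i},w_{N,j})=\int_{K_N}\big(\A^1_N\nabla v_{N,i}\cdot\nabla w_{N,j}-\A_N\nabla w_{N,j}\cdot\nabla v_{N,i}\big).
\]
The part of this integral weighted by $\varphi$ tends to zero by (G2). The part weighted by $1-\varphi$ is made arbitrarily small by~\eqref{eq:layer} and the Cauchy--Schwarz inequality. This proves~\eqref{eq:step2}.

\emph{Step 3: blow-up.} Let $x_0\in K$ be a Lebesgue point of $\A$, let $\A_0:=\A(x_0)$, and let $r_l\to0$. For each $l$, change the basis of $W$ so that it is orthonormal for the energy on $B(x_0,r_l)$, and pass to the variable $(x-x_0)/r_l$. Energies and scattering forms are invariant under this rescaling, and the rescaled $\A$ tends to $\A_0$ in $L^2_{\rm loc}(\R^2)$. By~\eqref{eq:doub} and (G2), the rescaled bases converge in $H^1_{\rm loc}(\R^2)$ to orthonormal $\A_0$-harmonic functions $p_1,\dots,p_{2k}$ of polynomial growth. These are polynomials, by Liouville's theorem.

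For fixed $l$, apply the same change of basis and the same rescaling to the objects with index $N$. By Step 2, we can choose $N=N(l)$ so large that, as $l\to\infty$, the rescaled sets $K_N$ exhaust the plane, the diameters of their cells tend to zero, and
\[
\A^1_N\to\A_0\ \text{ in }L^2_{\rm loc}(\R^2),\qquad\nabla v_{N,i}\to\nabla p_i\ \text{ in }L^2(B(0,1)),\qquad\ft_N(w_{N,i},w_{N,j})\to0 .
\]

\emph{Step 4: exact cancellation.} Take $\phi_y$ from Lemma~\ref{le:gadget}, with $(1-\eps)\alpha\ge\alpha'$ and $(1+\eps)\beta\le\beta'$. For large $l$, the field $\A^y_N:=(1+\Pi\phi_y)\A^1_N$ equals $\A_N$ outside $K_N$, and is cellwise constant with values in $\mathcal S_{\alpha'}^{\beta'}$ on $K_N$. Let $T_l(y)$ be the matrix of the scattering form of $\A_N\to\A^y_N$ in the basis $(w_{N,i})$. It is continuous in $y$. By~\eqref{eq:comp}, it equals, up to $o(1)$, the matrix of the scattering form of $\A^1_N\to\A^y_N$ on the functions $v_{N,i}$.

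Let $y_l\to y$. Then $(\A^{y_l}_N-\A^1_N)\nabla v_{N,i}\to\phi_y\A_0\nabla p_i$ in $L^2(\R^2)$. The gradients of the corresponding scattered fields are bounded in $L^2(\R^2)$. Testing~\eqref{eq:s} with $z\in C_c^\infty(\R^2)$ identifies their weak limit as the gradient of the field scattered from $p_i$ by $\A_0\to(1+\phi_y)\A_0$. Passing to the limit in the second formula of~\eqref{eq:s} gives $T_l(y_l)\to y$. Hence $T_l$ converges to the identity uniformly on $\{|y|\le\delta\}$. For large $l$, Brouwer's theorem applied to $y\mapsto y-T_l(y)$ provides a zero of $T_l$. So $(K_N,D_N,\A_N)$ is not a counterexample.
\end{proof}

\begin{theorem}[Error estimate, $d=2$]\label{th:2d}
Let $d=2$. For every $\A\in\M_\alpha^\beta(\Omega)$ and every mesh $\Th$, there is a cellwise constant $\A_H\in\M_{\alpha'}^{\beta'}(\Omega)$ such that
\[
\|G_\A f-G_{\A_H}f\|_\Omega\le c\,H\,\|f\|_\Omega\qquad\forall f\in L^2(\Omega),
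\]
with $c$ depending only on $\Omega,\alpha,\beta,\alpha',\beta'$.
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} Take $N$ from Lemma~\ref{le:surgery}. Color the centers $x_n$ according to their grid coordinates modulo an integer $L$, to be fixed below, and number them color by color. Set $\A^{(0)}:=\A$. For $1\le n\le M$, obtain $\A^{(n)}$ from $\A^{(n-1)}$ by applying Lemma~\ref{le:surgery} on $K_n$, with $D=\Omega$, to the reflected extension of $\A^{(n-1)}$. This is possible because $\A^{(n-1)}\in\M_{\alpha'}^{\beta'}(\Omega)$ and $\A^{(n-1)}=\A$ on $K_n$. We set $\A_H:=\A^{(M)}$.

Let $G_n:=G_{\A^{(n)}}$, let $\fs_n,\ft_n$ refer to the $n$-th change, and let $e_n(f):=\|\nabla G_{n-1}f\|_{K_n}$. On $K_n$, write $G_{n-1}f=w_n+z_n$, where $w_n$ is a best approximation in $W(\A^{(n-1)})$ for $\|\nabla\cdot\|_{K_n}$. By Lemma~\ref{le:app},
\[
\|\nabla w_n\|_{K_n}\le e_n(f),\qquad\|\nabla z_n\|_{K_n}\le ch\,m_n(f).
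\]
Decompose $G_{n-1}g$ likewise, for $g\in L^2(\Omega)$. Since $\ft_n$ vanishes on $W(\A^{(n-1)})\times W(\A^{(n-1)})$, \eqref{eq:tbound} and~\eqref{eq:green} give
\begin{equation}\label{eq:one}
\Big|\int_\Omega\fs_n(w_n)g\Big|\le ch\,e_n(f)m_n(g),\qquad\Big|\int_\Omega\fs_n(z_n)g\Big|\le ch\,m_n(f)e_n(g).
\end{equation}
Moreover, $G_nf-G_{n-1}f=\fs_n(w_n)+\fs_n(z_n)$. Summing over $n$ and using~\eqref{eq:weight}, the theorem follows once we prove that
\begin{equation}\label{eq:en}
\sum_ne_n(f)^2\le c\|f\|_\Omega^2\qquad\forall f\in L^2(\Omega).
\end{equation}
This is not the usual energy estimate, since each term involves a different coefficient.

\emph{Step 2: proof of~\eqref{eq:en}.} Write $G_{n-1}f=p_n+q_n$, with
\[
p_n:=G_0f+\sum_{l<n}\fs_l(z_l),\qquad q_n:=\sum_{l<n}\fs_l(w_l),
\]
and let $B_n^*:=B(x_n,3c_0h)$. Apply Caccioppoli's inequality to $G_{n-1}f$ on $B(x_n,2c_0h)$. If this disk lies in $\Omega$, we first subtract the mean value of $p_n$. If not, $p_n$ vanishes on a fixed fraction of $B_n^*$. In both cases, Poincar\'e's inequality for $p_n$ gives
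\[
e_n(f)\le c\big(\|\nabla p_n\|_{B_n^*}+h\|f\|_{B_n^*\cap\Omega}+h^{-1}\|q_n\|_{B_n^*}\big).
\]
Let $b_n$ be the sum of the first two terms in parentheses. The disks $B_n^*$ have bounded overlap and $M\le ch^{-2}$. Hence, by Minkowski's inequality, \eqref{eq:tbound} and~\eqref{eq:weight},
\[
\|(b_n)\|_{\ell^2}\le c\|f\|_\Omega+c\sum_l\|\nabla\fs_l(z_l)\|_\Omega\le c\|f\|_\Omega+ch\sum_lm_l(f)\le c\|f\|_\Omega .
\]
Taking $g$ supported in $B_n^*$ in~\eqref{eq:one} gives $\|\fs_l(w_l)\|_{B_n^*}\le ch\,\omega_l(x_n)e_l(f)$. Therefore
\[
e_n(f)\le c_1b_n+c_1\sum_{l<n}\omega_l(x_n)\,e_l(f),
\]
where $c_1$ does not depend on $L$. By Schur's test, the matrix $(\omega_l(x_n))$ has norm at most $c$ on $\ell^2$, and its off-diagonal part within one color has norm at most $cL^{-3}$. Fix $L$ so that $c_1cL^{-3}\le\frac12$. The $\ell^2$-norm of $(e_n(f))$ on one color is then at most $c\|f\|_\Omega$ plus $c$ times its norm on the preceding colors. Induction over the $L^2$ colors proves~\eqref{eq:en}.
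\end{proof}

\begin{remark}[Role of the dimension]
Lemma~\ref{le:surgery} cancels the whole error from within one small disk. This requires all incident fields to be visible there, which is what~\eqref{eq:doub} guarantees. For $d=3$, an $\A$-harmonic function can vanish on an open set without vanishing identically~\cite{Mi}, and we need another argument.
\end{remark}

\subsection{The three-dimensional case}\label{ss:3d}

We work on $\R^3$, extending $\A$ by $\alpha\I$, and $\Th$ to a locally finite mesh with cells of diameter at most $H$. Coefficients belong to $\M:=\M_{\alpha/2}^{2\beta}(\R^3)$, and the constants in the lemmas of this subsection depend only on $\alpha$ and $\beta$. Norms and inner products without subscript refer to $L^2(\R^3)$. For $r>0$, set
\[
L_\A:=-\dv(\A\nabla\cdot),\qquad R_r^\A:=(1+r^2L_\A)^{-1},\qquad Y_r^\A:=L_\A R_r^\A=r^{-2}(1-R_r^\A).
\]
We measure the distance between two media at scale $r$ by $\delta_r(\A,\A'):=\|R_r^\A-R_r^{\A'}\|$. Note that
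\begin{equation}\label{eq:yosida}
\langle Y_r^\A z,z\rangle=\min_{w\in H^1(\R^3)}\big\{\|\A^{1/2}\nabla w\|^2+r^{-2}\|z-w\|^2\big\},
\end{equation}
with minimizer $R_r^\A z$. Integrating Aronson's heat kernel bound~\cite{Ar} in time shows that $R_r^\A$ has a symmetric kernel $\Gamma\ge0$ such that
\begin{equation}\label{eq:kernel}
\int\Gamma(x,y)\,dy=1,\qquad\Gamma(x,y)\le c\,r^{-3}e^{-|x-y|/(cr)}\quad\text{if }|x-y|\ge r .
\end{equation}

Let $\eps_0>0$ be a small number, fixed in the next lemma. A coefficient is \emph{resolved} if its oscillation on every ball of radius $H/\eps_0$ is at most $\eps_0$. For a cube $Q$ of side $\ell_Q$, let $\lambda Q$ be its concentric dilate. For $\xi\in\R^3$, let $\chi_{Q,\xi}$ be the $\A$-harmonic function on $4Q$ with boundary values $\xi\cdot x$. It satisfies $\|\nabla\chi_{Q,\xi}\|^2_{4Q}\le c|Q||\xi|^2$. The cube $Q$ is \emph{flat} if
\[
\|\chi_{Q,\xi}-\xi\cdot x\|_{4Q}<\eps_0\,\ell_Q|Q|^{1/2}\qquad\text{for all unit vectors }\xi .
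\]

\begin{lemma}[Prescribed energy]\label{le:real}
There is $\eps_0>0$ with the following property. Let $\A\in\M$ be resolved, and let $Q$ be flat with $\ell_Q\ge H/\eps_0^2$. For every symmetric matrix $X$, there is a cellwise constant symmetric field $\B$, supported in $2Q$, such that $\|\B\|_{L^\infty}\le c|X|$ and
\[
\int\B\nabla\chi_{Q,\xi}\cdot\nabla\chi_{Q,\xi}=|Q|\,X\xi\cdot\xi\qquad\forall\xi\in\R^3.
\]
\end{lemma}

\begin{proof}
Rescale so that $\ell_Q=1$, and let $\tilde Q\subset2Q$ be the union of the cells meeting $Q$. Let $(\xi_i)$ be an orthonormal basis, let $1=|\lambda_1|\ge|\lambda_2|\ge|\lambda_3|$, and set $g_i:=\nabla\chi_{Q,\xi_i}$ and $S:=\sum_i\lambda_i\,g_i\otimes g_i$. By duality, it suffices to bound $\|\Pi S\|_{L^1(\tilde Q)}$ from below by a positive constant.

With $\psi_i:=\chi_{Q,\xi_i}-\xi_i\cdot x$, we have
\[
g_1-\xi_1=\nabla\psi_1,\qquad g_1\times g_2-\xi_1\times\xi_2=\operatorname{curl}(\psi_1g_2-\psi_2\xi_1).
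\]
Testing with a fixed cut-off function shows that $\int_Q|g_1|\ge\frac12$ and $\int_Q|g_1\times g_2|\ge\frac12$ if $\eps_0$ is small. Next, take cofactors in the identity $\lambda_1g_1\otimes g_1+\lambda_2g_2\otimes g_2=S-\lambda_3g_3\otimes g_3$. Since a rank-one matrix has zero cofactors,
\[
|\lambda_2|\,|g_1\times g_2|^2\le c\,|S|\sum_i|g_i|^2 .
\]
Taking square roots and integrating gives $|\lambda_2|\le c\|S\|_{L^1(Q)}$. Therefore
\begin{equation}\label{eq:Slow}
\tfrac14\le\|g_1\|_Q^2\le\|S\|_{L^1(Q)}+c|\lambda_2|\le c\|S\|_{L^1(Q)} .
\end{equation}

It remains to compare $S$ with $\Pi S$. Let $B\subset4Q$ be a ball of radius $H/\eps_0$. Since $\A$ is resolved, $g_i$ is within $c\eps_0\|g_i\|_B$, in $L^2(B)$, of the gradient of a solution of a constant coefficient equation. Interior estimates for the second derivatives of that solution give $\|g_i-\Pi g_i\|_{\frac14B}\le c\eps_0\|g_i\|_B$. By a covering argument, $\|g_i-\Pi g_i\|_{\tilde Q}\le c\eps_0$. Comparing $S$ with $\sum_i\lambda_i\Pi g_i\otimes\Pi g_i$, we get $\|S-\Pi S\|_{L^1(\tilde Q)}\le c\eps_0$. For small $\eps_0$, the conclusion follows from~\eqref{eq:Slow}.
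\end{proof}

Let $s$ be an integer power of $2$. A \emph{local form of size $\mu$ at scale $s$} is a sum $\E=\sum_Q\E_Q$, over the dyadic cubes of side $s$, of quadratic forms on $H^1(3Q)$ such that $|\E_Q(v)|\le\mu\|\nabla v\|_{3Q}^2$. On solutions varying at a larger scale, such a form acts like a change of coefficient.

\begin{lemma}[Linearized correction]\label{le:lin}
There is $\gamma\in(0,1)$ with the following property. Let $\A\in\M$ be resolved, let $t\ge s\ge H/\eps_0^2$, and let $\E$ be a local form of size $\mu$ at scale $s$. There is a cellwise constant symmetric field $\B$ with $\|\B\|_{L^\infty}\le c\mu$ such that, for all $v$ in the domain of $L_\A$,
\[
\Big|\E(v)-\int\B\nabla v\cdot\nabla v\Big|\le c\,\mu\,(s/t)^\gamma\big(\|\nabla v\|^2+t^2\|L_\A v\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $\eps>0$, to be chosen, and take $J$ from Lemma~\ref{le:affine}. In each dyadic cube $Q$ of side $2^Js$, consider the subcubes $Q'$ provided by that lemma. Let $\E_{Q'}$ be the sum of the forms attached to the cubes of side $s$ in $Q'$. Then $|\E_{Q'}(v)|\le27\mu\|\nabla v\|^2_{3Q'}$. If $Q'$ is flat, Lemma~\ref{le:real} gives $\B_{Q'}$, with $\|\B_{Q'}\|_{L^\infty}\le c\mu$, such that
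\[
\mathcal F_{Q'}(v):=\E_{Q'}(v)-\int\B_{Q'}\nabla v\cdot\nabla v
\]
vanishes on all the functions $\chi_{Q',\xi}$. If $Q'$ is not flat, take $\B_{Q'}:=0$. In both cases, $|\mathcal F_{Q'}(v)|\le c\mu\,d_{Q'}(v)\|\nabla v\|_{3Q'}$, with $d_{Q'}$ as in Lemma~\ref{le:affine}. Hence $\mathcal F_Q:=\sum_{Q'}\mathcal F_{Q'}$ is bounded by $c\mu\|\nabla v\|_{3Q}^2$ for all $v$, and by $c\eps\mu\|\nabla v\|_{3Q}^2$ if $v$ is $\A$-harmonic in $3Q$. Here $c$ does not depend on $\eps$.

Let $v_Q$ be the $\A$-harmonic function on $3Q$ with the boundary values of $v$. Then $\|\nabla v_Q\|_{3Q}\le c\|\nabla v\|_{3Q}$ and $\|\nabla(v-v_Q)\|_{3Q}\le c\,2^Js\|L_\A v\|_{3Q}$. Fix $\eps$ so that $\E^+(v):=\sum_Q\mathcal F_Q(v_Q)$ is a local form of size $\mu/2$ at scale $2^Js$. The sum $\B^+$ of all the fields $\B_{Q'}$ satisfies $\|\B^+\|_{L^\infty}\le c\mu$ by bounded overlap, and
\[
\Big|\E(v)-\int\B^+\nabla v\cdot\nabla v-\E^+(v)\Big|\le c\mu\,2^Js\,\|\nabla v\|\,\|L_\A v\| .
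\]
Performing this construction $n$ times yields a field $\B$ with $\|\B\|_{L^\infty}\le c\mu$, and an error at most $c\mu(2^{-n}\|\nabla v\|^2+2^{Jn}s\|\nabla v\|\|L_\A v\|)$. Take the largest $n\ge0$ with $2^{(J+1)n}\le t/s$, and $\gamma:=1/(J+1)$.
\end{proof}

\begin{lemma}[Improvement at a larger scale]\label{le:newton}
There is $\eta_*>0$ with the following property. Let $\A,\A'\in\M$, with $\A'$ resolved. Let $r\ge H/\eps_0^2$ and $0<\eta\le\eta_*$, assume that $\delta_r(\A,\A')\le\eta$, and set $\mu:=\eta\log^2(1/\eta)$. Then
\begin{equation}\label{eq:H1}
|\langle(Y_r^\A-Y_r^{\A'})u,v\rangle|\le c\mu\|\nabla u\|\|\nabla v\|\qquad\forall u,v\in H^1(\R^3).
\end{equation}
Moreover, there is a cellwise constant symmetric field $\B$ such that
\[
\|\B\|_{L^\infty}\le c\mu,\qquad\delta_{r/\eta}(\A,\A'+\B)\le\eta^{1+\gamma/2}.
\]
\end{lemma}

\begin{proof}
We write $R,Y,\Gamma$ for the objects attached to $\A$ at scale $r$, and use primes for those attached to $\A'$.

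\emph{Step 1: $Y-Y'$ is nearly a local form.} By~\eqref{eq:kernel}, there is a power of two $s$, with $r\le s\le cr\log(1/\eta)$, such that $|\Gamma-\Gamma'|(x,y)\le\vartheta(x-y)$ for $|x-y|\ge s$, where $\vartheta\ge0$ and $\int\vartheta(z)(1+|z|/r)^2dz\le\eta^2$. For each dyadic cube $Q$ of side $s$, set
\[
\E_Q(v):=\frac1{2r^2}\int_Q\int_{3Q}(\Gamma-\Gamma')(x,y)\,(v(x)-v(y))^2\,dy\,dx .
\]
Replace $v$ by $w:=v-\bar v$, where $\bar v$ is the mean of $v$ on $3Q$, and expand the square. Since $\|R-R'\|\le\eta$, the Sobolev--Poincar\'e inequality gives
\[
|\E_Q(v)|\le c\eta r^{-2}|Q|^{1/2}\|w\|^2_{L^4(3Q)}\le c\eta(s/r)^2\|\nabla v\|^2_{3Q}.
\]
So $\E:=\sum_Q\E_Q$ is a local form of size $c\mu$. Since $2r^2\langle Yv,v\rangle=\iint\Gamma(x,y)(v(x)-v(y))^2$ and $\|v(\cdot+z)-v\|\le|z|\|\nabla v\|$, we have
\begin{equation}\label{eq:nearlocal}
|\langle(Y-Y')v,v\rangle-\E(v)|\le\eta^2\|\nabla v\|^2 .
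\end{equation}
This implies~\eqref{eq:H1} by polarization. Since both kernels have unit mass, we also have, for $x\in Q$,
\[
(R-R')v(x)=(R-R')(1_{3Q}w)(x)+\int_{\R^3\setminus3Q}(\Gamma-\Gamma')(x,y)\big(w(x)+v(y)-v(x)\big)\,dy .
\]
Summing over $Q$ gives $\|(R-R')v\|\le c\eta s\|\nabla v\|$, hence $\|(Y-Y')v\|\le c\mu r^{-1}\|\nabla v\|$. Split any $z\in L^2(\R^3)$ as $Rz+(z-Rz)$. The last bound, \eqref{eq:H1} and~\eqref{eq:yosida} then yield
\begin{equation}\label{eq:mixed}
|\langle(Y-Y')v,z\rangle|\le c\mu\|\nabla v\|\langle Yz,z\rangle^{1/2}.
\end{equation}

\emph{Step 2: expansion at scale $t:=r/\eta$.} Let $\|f\|=1$ and $u:=R_t^{\A'}f$. Then $t\|\nabla u\|\le c$ and $t^2\|L_{\A'}u\|\le1$. Set
\[
\zeta:=(1+t^2Y)u-f=t^2(Y-Y')u-t^2(1-R')L_{\A'}u,
\]
so that
\[
\langle(1+t^2Y)^{-1}f,f\rangle=\langle u,f\rangle-\langle\zeta,u\rangle+\langle\zeta,(1+t^2Y)^{-1}\zeta\rangle .
\]
By~\eqref{eq:yosida}, $\|(1-R')z\|^2\le r^2\langle Y'z,z\rangle\le cr^2\langle Yz,z\rangle$. With~\eqref{eq:mixed}, this gives $|\langle\zeta,z\rangle|\le c\mu t\langle Yz,z\rangle^{1/2}$ for all $z$. Taking $z=(1+t^2Y)^{-1}\zeta$ shows that the last term above is at most $c\mu^2$. By the spectral theorem,
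\[
\|(1+t^2Y)^{-1}-R_t^\A\|\le r^2/t^2=\eta^2,\qquad0\le t^2\langle(1-R')L_{\A'}u,u\rangle\le\eta^2 .
\]
Using~\eqref{eq:nearlocal}, we obtain
\[
\langle R_t^\A f,f\rangle=\langle u,f\rangle-t^2\E(u)+O(\mu^2).
\]
Let $\B$ be given by Lemma~\ref{le:lin} for $\A'$, $\E$ and $t$; it does not depend on $f$. For small $\eta$, the field $\A'+\B$ is uniformly elliptic, and the resolvent identity gives
\[
\langle R_t^{\A'+\B}f,f\rangle=\langle u,f\rangle-t^2\int\B\nabla u\cdot\nabla u+O(\mu^2).
\]
We subtract the two expansions. The resolvents being self-adjoint,
\[
\delta_t(\A,\A'+\B)\le c\mu(s/t)^\gamma+c\mu^2\le c\,\eta^{1+\gamma}\log^4(1/\eta),
\]
which is at most $\eta^{1+\gamma/2}$ if $\eta_*$ is small.
\end{proof}

\begin{theorem}[Error estimate, $d=3$]\label{th:3d}
Let $d=3$. There is $\theta>0$, depending only on $\Omega,\alpha,\beta$, such that the following holds. For every $\A\in\M_\alpha^\beta(\Omega)$ and every mesh $\Th$, there is a cellwise constant $\A_H\in\M_{\alpha'}^{\beta'}(\Omega)$ such that
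\[
\|G_\A f-G_{\A_H}f\|_\Omega\le c\,H^\theta\|f\|_\Omega\qquad\forall f\in L^2(\Omega),
\]
with $c$ depending only on $\Omega,\alpha,\beta,\alpha',\beta'$.
\end{theorem}

\begin{proof}
\emph{Step 1: iteration.} Let $\eta_{i+1}:=\eta_i^{1+\gamma/2}$ and $\mu_i:=\eta_i\log^2(1/\eta_i)$. With $c$ from Lemma~\ref{le:newton}, fix $\eta_0\le\eta_*$ so small that
\[
c\sum_{i\ge0}\mu_i\le\min(\eps_0/4,\ \alpha-\alpha',\ \beta'-\beta).
\]
Let $r_0:=NH$, with $N\ge\eps_0^{-2}$. Lemma~\ref{le:base} gives $\A^\flat\in\M_\alpha^\beta(\R^3)$, with Lipschitz constant at most $c(\eta_0)/r_0$, such that $\delta_{r_0}(\A,\A^\flat)\le\eta_0/2$. Let $\A_0:=\Pi\A^\flat$, so that $\|\A_0-\A^\flat\|_{L^\infty}\le c(\eta_0)/N$. Fix $N$ so large that $\delta_{r_0}(\A,\A_0)\le\eta_0$, and that $\A_0$ oscillates by at most $\eps_0/2$ on balls of radius $H/\eps_0$.

Set $r_{i+1}:=r_i/\eta_i$. Lemma~\ref{le:newton} produces cellwise constant fields $\A_i$ with $\delta_{r_i}(\A,\A_i)\le\eta_i$. By the choice of $\eta_0$, they all are resolved and belong to $\M_{\alpha'}^{\beta'}(\R^3)$. Note that $\eta_i=\eta_0(r_0/r_i)^{\gamma/2}$. We stop at the first index $i$ with $r_i\ge r_0^{3/4}$, and set $\A_H:=\A_i$ and $r:=r_i$. For small $H$, we have $r_0<1$ and
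\begin{equation}\label{eq:stop}
\eta_i\le r_0^{\gamma/8},\qquad r=r_{i-1}/\eta_{i-1}\le\eta_0^{-1}r_0^{1/2}\le1 .
\end{equation}

\emph{Step 2: the Dirichlet problem.} Let $\|f\|_\Omega=\|g\|_\Omega=1$, $u:=G_\A f$ and $v:=G_{\A_H}g$. Then
\[
\int_\Omega(G_{\A_H}f-G_\A f)\,g=\int\A\nabla u\cdot\nabla v-\int\A_H\nabla u\cdot\nabla v .
\]
Let $z:=v-R_r^\A v$. By~\eqref{eq:yosida}, $\|z\|+r\|\nabla z\|\le cr$. With $\varphi:=\min(1,\operatorname{dist}(\cdot,\R^3\setminus\Omega)/r)$, we have
\[
\int\A\nabla u\cdot\nabla v-\langle Y_r^\A v,u\rangle=\int\A\nabla u\cdot\nabla z=\int_\Omega f\varphi z+\int_\Omega\A\nabla u\cdot\nabla((1-\varphi)z).
\]
The last integrand is supported in a set of measure at most $cr$, so the right-hand side is $O(r^\nu)$ by~\eqref{eq:meyers}. The same argument applies to $\A_H$, exchanging $u$ and $v$. By~\eqref{eq:H1}, the norm of $G_\A-G_{\A_H}$ is therefore at most $c(r^\nu+\mu_i)$. In view of~\eqref{eq:stop}, the result holds with $\theta=\min(\nu/2,\gamma/9)$.
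\end{proof}

\section{Optimality and finite element approximation}\label{se:opt}

\begin{proposition}[Lower bound]\label{pr:lower}
Let $d\in\{2,3\}$, $\alpha<\beta$ and $\varsigma>0$. Assume that $H$ is small and that every cell contains a ball of radius $\varsigma H$. Then there are $\A\in\M_\alpha^\beta(\Omega)$ and $f\ne0$ such that
\[
\|G_\A f-G_{\A_H}f\|_\Omega\ge c\,H\|f\|_\Omega
\]
for every cellwise constant $\A_H\in\M_{\alpha'}^{\beta'}(\Omega)$, with $c>0$ depending also on $\varsigma$.
\end{proposition}

\begin{proof}
Let $a$ be $1$-periodic and take the values $\alpha$ and $\beta$ on half-periods. Let $\bar a$ be its harmonic mean, and let $\psi$ be a periodic primitive of $\bar a/a-1$. Fix $\varphi\in C_c^\infty(\Omega)$ equal to the first coordinate $x_1$ on a ball $2B_0$. For small $\eps$, set
\[
\A:=\operatorname{diag}(a(x_1/\eps),\alpha,\dots,\alpha),\qquad u(x):=\varphi(x_1+\eps\psi(x_1/\eps),x_2,\dots,x_d).
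\]
A direct computation shows that $u=G_\A f$, where $f$ is bounded uniformly in $\eps$ and vanishes on $B_0$. Let $B\subset B_0$ be a ball of radius $\varsigma H$ contained in a cell. There, $v:=(G_{\A_H}f-x_1)/\eps$ solves a homogeneous equation with constant coefficients, and $G_{\A_H}f-u=\eps(v-\psi(x_1/\eps))$. If $\|v-\psi(x_1/\eps)\|_B^2\le|B|$, interior estimates show that $v$ oscillates by at most $c\eps/H$ on every cube of side $\eps$ in $\frac12B$. Since $\psi$ is not constant, taking for $\eps/H$ a small constant gives $\|v-\psi(x_1/\eps)\|_B^2\ge c|B|$ in all cases. It remains to sum over the cells contained in $B_0$.
\end{proof}

With the original coefficient, finite elements can converge arbitrarily slowly~\cite{BO}. Modifying the coefficient prevents this.

\begin{corollary}[Finite element error estimate]\label{co:fem}
Let $\Th$ be a shape-regular matching simplicial mesh, and let $\A\in\M_\alpha^\beta(\Omega)$. There is a cellwise constant field in $\M_{\alpha'}^{\beta'}(\Omega)$, independent of $f$, such that the continuous piecewise affine Galerkin solution $u_H$ computed with this field satisfies
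\[
\|G_\A f-u_H\|_\Omega\le c\,H^{\min(\theta/2,\,\nu/4)}\|f\|_\Omega,
\]
with $\theta$ as in~\eqref{eq:main} and $c$ depending also on the shape regularity.
\end{corollary}

\begin{proof}
Apply~\eqref{eq:main} on a Cartesian grid of side $H^{1/2}$, intersected with $\Omega$. This gives a field $\A^\sharp$ such that $u^\sharp:=G_{\A^\sharp}f$ satisfies $\|G_\A f-u^\sharp\|_\Omega\le cH^{\theta/2}\|f\|_\Omega$. The field $\Pi\A^\sharp$ has the same stiffness matrix on $\Th$ as $\A^\sharp$, so its Galerkin solution $u_H$ is the energy projection of $u^\sharp$. The points within distance $cH^{3/4}$ of the grid hyperplanes or of $\partial\Omega$ form a set $E$ of measure at most $cH^{1/4}$. By~\eqref{eq:meyers} and interior regularity,
\[
\|\nabla u^\sharp\|_E\le cH^{\nu/4}\|f\|_\Omega,\qquad\|\nabla^2u^\sharp\|_{\Omega\setminus E}\le cH^{-3/4}\|f\|_\Omega .
\]
The local stability and approximation properties of the Scott--Zhang interpolant then give $\|\nabla(u^\sharp-u_H)\|_\Omega\le c(H^{\nu/4}+H^{1/4})\|f\|_\Omega$.
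\end{proof}

\appendix
\section{Two consequences of G-compactness}\label{ap}

We use the notation of Section~\ref{ss:3d}.

\begin{lemma}[First approximation]\label{le:base}
For every $\eta>0$, there is $c(\eta)$ with the following property. For all $\A\in\M_\alpha^\beta(\R^3)$ and $r>0$, some $\A^\flat\in\M_\alpha^\beta(\R^3)$ with Lipschitz constant at most $c(\eta)/r$ satisfies $\delta_r(\A,\A^\flat)\le\eta$.
\end{lemma}

\begin{proof}
By scaling, $r=1$. Let $Q_0$ be the unit cube, and metrize G-convergence on $\M_\alpha^\beta(Q_0)$. By (G1), this space has, for each $n$, a finite $\frac1n$-net made of smooth fields equal to $\alpha\I$ near $\partial Q_0$. Let $\A^{[n]}$ be obtained by replacing $\A$, on each integer translate $Q$ of $Q_0$, by a nearest element of the net. Its Lipschitz constant is bounded in terms of $n$. It suffices to show that $\delta_1(\A_n,\A_n^{[n]})\to0$ for every sequence $(\A_n)$.

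Let $D_n$ be the difference of the two resolvents, and let $\sigma_n:=\sup_Q\|1_QD_n\|$. Splitting $D_n$ into blocks and using~\eqref{eq:kernel} gives $\|D_n\|\le\sum_{z\in\mathbb Z^3}\min(\sigma_n,ce^{-|z|/c})$. So we only need $\sigma_n\to0$. If this fails, then after translations and along a subsequence, $\|D_nf_n\|_{Q_0}$ stays bounded away from zero for some $f_n\rightharpoonup f$ in $L^2(\R^3)$. We may assume that $\A_n$ and $\A_n^{[n]}$ G-converge, and their limits coincide by construction. By (G2), the two resolvents applied to $f_n$ have the same weak limit in $H^1(\R^3)$. This contradicts Rellich's theorem.
\end{proof}

For $v\in H^1(3Q)$, set $d_Q(v):=\min_\xi\|\nabla(v-\chi_{Q,\xi})\|_{3Q}$ if $Q$ is flat, and $d_Q(v):=\|\nabla v\|_{3Q}$ otherwise.

\begin{lemma}[Affine structure at a smaller scale]\label{le:affine}
For every $\eps>0$, there is $J$ with the following property. For all $\A\in\M$ and every cube $Q$, there is $2\le j\le J$ such that the dyadic subcubes $Q'$ of side $2^{-j}\ell_Q$ satisfy
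\[
\sum_{Q'}d_{Q'}(v)^2\le\eps^2\|\nabla v\|_{3Q}^2\qquad\text{for all $v$ that are $\A$-harmonic in }3Q.
\]
\end{lemma}

\begin{proof}
By scaling, we fix $Q$. Denote the sum by $S_j(\A,v)$, and note that $4Q'\subset2Q$.

We first show that $S_j(\A,v)\to0$ as $j\to\infty$ for fixed $\A$ and $v$. Let $o_{Q'}$ be the $L^2(4Q')$-distance from $\A$ to the constant matrices. Then $\sum_{Q'}o_{Q'}^2\to0$, and $\|\nabla\chi_{Q',\xi}-\xi\|_{4Q'}\le c\,o_{Q'}|\xi|$. By Poincar\'e's inequality, a cube that is not flat has $o_{Q'}^2\ge c\eps_0^2|Q'|$, so the total volume of such cubes tends to zero. On the flat cubes, we take for $\xi$ the value at the center of a continuous field that is close to $\nabla v$ in $L^2(2Q)$. The claim follows.

If the lemma fails, there are fields $\A_n$ such that the inequality fails for all $2\le j\le n$. We may assume that they G-converge to some $\A$. Fix $j$, and pass to a weak limit in functions that violate the inequality and whose gradients have unit norm on $3Q$. By (G2), a cube that is flat for $\A$ is flat for $\A_n$ when $n$ is large, and energies converge on the cubes $3Q'$. We thus obtain an $\A$-harmonic function $v_j$ with $\|\nabla v_j\|_{3Q}\le1$ and $S_j(\A,v_j)\ge c\eps^2$, where $c$ does not depend on $j$. By Rellich's theorem and Caccioppoli's inequality, a subsequence of $\nabla v_j$ converges in $L^2(2Q)$ to some $\nabla v$. Along it,
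\[
S_j(\A,v_j)\le2S_j(\A,v)+c\|\nabla(v_j-v)\|_{2Q}^2\to0,
\]
a contradiction.
\end{proof}

\end{document}
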